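\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\mathbf e}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\hS}{\widehat S}
\newcommand{\tf}{\tilde f}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title{\textbf{\large Polyhedral Realizations of Crystal Bases for Arbitrary Sequences\\ and the Range of the Ample Condition}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The polyhedral realization of the crystal base $B(\lambda)$ depends on an infinite sequence $\iota$ of indices. For classical Lie algebras and adapted $\iota$, Kanakubo and Nakashima proved that $(\iota,\lambda)$ is ample for every dominant integral weight $\lambda$, and they listed the defining inequalities.

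We prove ampleness of adapted sequences for every symmetrizable Kac-Moody algebra and give the inequalities in terms of monomial crystals of the Langlands dual algebra. This settles a conjecture of Kanakubo. We also prove the converse: a sequence is ample for all $\lambda$ exactly when it is adapted, apart from a tail which is arbitrary in finite type. Finally, with no hypothesis on the algebra, the sequence or the weight, we describe the polyhedral realizations and the functions $\varepsilon_i^*$ by Berenstein-Zelevinsky trails.
\end{abstract}

\section{Introduction}

Let $\g$ be a symmetrizable Kac-Moody algebra with index set $I$. An infinite sequence $\iota$ in $I$ gives embeddings $\Psi_\iota$ and $\Psi_\iota^{(\lambda)}$ of the crystal bases $B(\infty)$ and $B(\lambda)$ into the lattice $\Z^\infty$ \cite{K93,N99}. Their images are the polyhedral realizations. In \cite{NZ,N99}, inequalities for the images are generated by piecewise-linear operators, under the `positivity condition' on $\iota$ and the `ample condition' on $(\iota,\lambda)$ respectively. Both conditions can fail, already in type ${\rm A}_3$ \cite{N99}.

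They have been verified type by type. The standard periodic sequence is treated in \cite{H,N99} for finite types, rank $2$ and type ${\rm A}^{(1)}_{n-1}$. In \cite{KaN1,KaN2}, Kanakubo and Nakashima treated all `adapted' sequences in types A, B, C, D and wrote the inequalities as column tableaux. Classical affine types are studied in \cite{Ka1,Ka2}. In \cite{Ka3}, Kanakubo conjectured that for every $\g$ and every adapted $\iota$ the inequalities of ${\rm Im}(\Psi_\iota)$ come from monomial crystals of the Langlands dual algebra. He proved this for classical, classical affine and rank $2$ algebras.

For general sequences in finite type, Berenstein and Zelevinsky described the string cone by trails \cite{BZ}. Their argument changes the reduced word so that it begins with a prescribed letter, which is not possible in infinite type. Joseph \cite{J} defined trails for Kac-Moody algebras and obtained polyhedrality and a formula for $\varepsilon_i^*$ under the conjectural `absence of false trails'.

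In this article we prove the following for every symmetrizable $\g$.
\begin{enumerate}
\item If $\iota$ is adapted, then $(\iota,\lambda)$ is ample for all $\lambda$, the strict positivity condition holds, and monomial crystals give the inequalities (Theorem \ref{thmA}). This extends the main results of \cite{KaN2} to all types and proves the conjecture of \cite{Ka3}.
\item Ampleness for all $\lambda$, or for a single regular $\lambda$, is equivalent to a combinatorial condition on $\iota$. For indecomposable $\g$ of infinite type this condition is adaptedness (Theorem \ref{thmB}).
\item For every $\iota$ and $\lambda$, ample or not, the trail inequalities cut out ${\rm Im}(\Psi_\iota^{(\lambda)})$ and compute $\varepsilon_i^*$ (Theorem \ref{thmC}). Joseph's hypothesis is not needed, and we do not prove it.
\end{enumerate}
We do not claim that our systems of inequalities are irredundant. For an individual non-regular $\lambda$ we give a criterion for ampleness (Proposition \ref{crit}), but not a list of the ample sequences.

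As an example, take $I=\{1,2,3\}$, $a_{i,j}=-2$ for $i\neq j$, and $\iota=(\cdots,3,2,1,3,2,1)$. Put $\lambda_i=\lan h_i,\lambda\ran$. The only inequality involving $\lambda_1$ is $\lambda_1\geq x_1$. Those involving $\lambda_2$ are read off from the crystal of the second fundamental weight, and begin with
\[
\lambda_2+2x_1-x_2\geq0,\qquad \lambda_2+x_1+x_2+2x_3-x_4\geq0,\qquad \lambda_2+3x_2+4x_3-2x_4\geq0 .
\]

The proofs borrow two ideas. For (1) and (2) we turn ampleness into stability under elementary moves, and we realize the moves on points of Nakajima's graded quiver varieties \cite{Nj1}. Only linear algebra is used. For (3) we show, as proposed in \cite{J}, that the maximum of the trail functions obeys the same recursion as $\varepsilon_i^*$. The recursion comes from the identity behind the decorated geometric crystals of Berenstein and Kazhdan \cite{BK}; see also \cite{KaN3}.

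Sect.2 fixes notation and collects the known results which we use. Sect.3 states the main theorems. In Sect.4 we study the operators $\hS_m$ and prove that adapted sequences are ample. The proofs are completed in Sect.5 and 6.

\section{Crystals and their polyhedral realizations}

\subsection{Notations}

Let $I=\{1,\dots,n\}$ with $n\geq2$, and let $A=(a_{i,j})=(\lan h_i,\alpha_j\ran)$ be the generalized Cartan matrix of $\g$. Indices $i,j$ are \emph{neighbours} if $a_{i,j}<0$. We write $W$ for the Weyl group, $P_+$ for the set of dominant integral weights, and $\lambda_i=\lan h_i,\lambda\ran$. A weight $\lambda\in P_+$ is \emph{regular} if all $\lambda_i>0$. Objects attached to the Langlands dual algebra $\check\g$ carry a check. Thus $\lan\check h_i,\check\alpha_j\ran=a_{j,i}$, and the $\check\Lambda_k$ are the fundamental weights of $\check\g$.

Throughout, $\iota=(\cdots,i_2,i_1)$ is a sequence in $I$ with $i_m\neq i_{m+1}$ in which each index occurs infinitely often. We call $m\geq1$ a \emph{position} and $i_m$ its \emph{colour}. The next and the previous position of the same colour are $m^+$ and $m^-$, with $m^-=0$ if there is no previous one. The first position of colour $i$ is $\iota^{(i)}$. The $s$-th position of colour $i$ is also denoted by $(s,i)$.

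Let $\Z^\infty$ be the lattice of finitely supported integer sequences $x=(\cdots,x_2,x_1)$, with unit vectors $\e_m$ and origin $\mathbf 0$. We also regard $x_m$ as a coordinate function, and put $x_0=0$. Deleting the first $m$ entries of $\iota$ and $x$ gives $\iota_{>m}$ and $x_{>m}$. For $\lambda\in P_+$ we set $U_0=0$ and
\begin{align}
U_m&=\lambda_{i_m}-x_m-\sum_{l<m}a_{i_m,i_l}x_l,\notag\\
u_m&=U_m-U_{m^-}=\delta_{m^-,0}\,\lambda_{i_m}-x_m-x_{m^-}-\sum_{m^-<l<m}a_{i_m,i_l}x_l. \label{u}
\end{align}
The functions used in \cite{N99,KaN2} are $\beta_m=-u_{m^+}$, $\beta_m^{(-)}=-u_m$, $\lambda^{(i)}=u_{\iota^{(i)}}$ and $\xi^{(i)}=\lambda^{(i)}-\lambda_i$.

\subsection{Polyhedral realizations of $B(\infty)$ and $B(\lambda)$}

Put $C_\iota={\rm Im}(\Psi_\iota)$ and $C_\iota[\lambda]={\rm Im}(\Psi^{(\lambda)}_\iota)$. We identify these sets with $B(\infty)$ and $B(\lambda)$, and use three facts about them.

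\smallskip\noindent
(F1) \cite[2.4]{NZ}, \cite[4.1]{N99}. Both sets are generated from $\mathbf 0$ by the operators $\tf_i$. Let $m$ be the first position at which $U_m(x)$ is maximal among the positions of colour $i$. On $C_\iota$ we have $\tf_ix=x+\e_m$, and $\varphi_i(x)$ is this maximum for $\lambda=0$. On $C_\iota[\lambda]$ we have $\tf_ix=x+\e_m$ if the maximum is positive, and $\tf_i$ kills $x$ otherwise. The weight of $x\in C_\iota[\lambda]$ is $\lambda-\sum_l x_l\alpha_{i_l}$.

\smallskip\noindent
(F2) \cite[Theorem 2.2.1]{K93}. Let $B_k=\{(c)_k\mid c\in\Z\}$ be the elementary crystal. There is a strict embedding $B(\infty)\hookrightarrow B(\infty)\otimes B_k$ of the form $b\mapsto b_0\otimes(-\varepsilon_k^*(b))_k$. Its image is $\{b_0\otimes(-c)_k\mid \varepsilon_k^*(b_0)=0,\ c\geq0\}$. The map $\Psi_\iota$ is obtained by iterating these embeddings.

\smallskip\noindent
(F3) \cite[Theorem 3.1]{N99}. $C_\iota[\lambda]=\{x\in C_\iota\mid \varepsilon_k^*(x)\leq\lambda_k\text{ for all }k\in I\}$.

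\smallskip
By (F2),
\begin{equation}\label{tail}
x\in C_\iota\iff x_1\geq0,\quad x_{>1}\in C_{\iota_{>1}},\quad \varepsilon_{i_1}^*(x_{>1})=0 .
\end{equation}
If $b\mapsto b_0\otimes(-c)_k$, the tensor product rule gives $\varphi_k(b)=\max(-c,\varphi_k(b_0)-2c)$. The operator $\tf_j$ acts on the second factor exactly when $j=k$ and $\varphi_k(b)=-c$. Hence
\begin{equation}\label{rec}
\varepsilon_k^*(\tf_jb)=\varepsilon_k^*(b)\quad(j\neq k),\qquad
\varepsilon_k^*(\tf_kb)=\max\bigl(\varepsilon_k^*(b),\,1-\varphi_k(b)\bigr).
\end{equation}

\subsection{Ample and strict positivity conditions}

For an affine function $\psi=c+\sum_m\psi_mx_m$, put
\[
\hS_m\psi=\begin{cases}\psi+\psi_mu_{m^+}&\text{if }\psi_m>0,\\ \psi+\psi_mu_m&\text{if }\psi_m\leq0.\end{cases}
\]
The operator $S_m$ is defined in the same way, except that $S_m\psi=\psi$ when $\psi_m\leq0$ and $m^-=0$. Let $\Xi_\iota[\lambda]$ be the set generated by the $\hS_m$ from all $x_l$ and all $\lambda^{(i)}$. Let $\Xi_\iota$ be the set generated by the $S_m$ from all $x_l$, and $\Xi_\iota^{(i)}$ the set generated by the $S_m$ from $\xi^{(i)}$. For a set $\Xi$ of functions, write
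\[
\Sigma(\Xi)=\{x\in\Z^\infty\mid\psi(x)\geq0\text{ for all }\psi\in\Xi\}.
\]

\begin{defn}[\cite{NZ,N99}]
The pair $(\iota,\lambda)$ is \emph{ample} if $\mathbf 0\in\Sigma(\Xi_\iota[\lambda])$. The \emph{positivity condition} requires $\psi_m\geq0$ whenever $m^-=0$ and $\psi\in\Xi_\iota$. The \emph{strict positivity condition} requires the same for all $\psi\in\Xi_\iota\cup\bigcup_i\Xi_\iota^{(i)}$ other than the $\xi^{(i)}$.
\end{defn}

\begin{thm}[\cite{NZ,N99}]\label{known}
The positivity condition implies $C_\iota=\Sigma(\Xi_\iota)$. If $(\iota,\lambda)$ is ample, then $C_\iota[\lambda]=\Sigma(\Xi_\iota[\lambda])$.
\end{thm}

\subsection{Adapted sequences and monomial crystals}

The sequence $\iota$ is \emph{adapted} \cite{KaN1} if any two neighbours $i,j$ occur alternately in $\iota$. In that case put $p_{i,j}=1$ if $\iota^{(i)}<\iota^{(j)}$, and $p_{i,j}=0$ otherwise. Then
\begin{equation}\label{beta}
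\beta_{s,i}=x_{s,i}+x_{s+1,i}+\sum_{j:\,a_{i,j}<0}a_{i,j}\,x_{s+p_{j,i},j}.
\end{equation}
We introduce variables $x_{s,i}$ for all $s\in\Z$ and define $\beta_{s,i}$ by (\ref{beta}) for all $s\in\Z$. These forms are linearly independent.

We recall the monomial crystal of $\check\g$ \cite{K03,Nj2}, written additively as in \cite{Ka3}. For a finite sum $\psi=\sum\psi_{t,j}x_{t,j}$ with integer coefficients, consider the maximum over $r\in\Z$ of $\sum_{t\leq r}\psi_{t,i}$. If it is positive and is first attained at $r$, put $\tf_i\psi=\psi-\beta_{r,i}$. Otherwise $\tf_i$ kills $\psi$. The set $\M_{s,k}$ generated by these operators from $x_{s,k}$ is a crystal isomorphic to $B(\check\Lambda_k)$.

\section{Descriptions of polyhedral realizations of $B(\lambda)$}

\subsection{Adapted sequences}

\begin{defn}
For adapted $\iota$, $k\in I$ and $\lambda\in P_+$, we set
\begin{align*}
\M_k[\lambda]&=\Bigl\{\lambda^{(k)}-\sum_{t\geq1,\,i}c_{t,i}\beta_{t,i}\ \Bigm|\ x_{0,k}-\beta_{0,k}-\sum_{t\geq1,\,i}c_{t,i}\beta_{t,i}\in\M_{0,k}\Bigr\},\\
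\M&=\bigcup_{s\geq1,\,k\in I}\M_{s,k},\qquad\qquad \M[\lambda]=\M\cup\bigcup_{k\in I}\M_k[\lambda]\cup\{0\}.
\end{align*}
\end{defn}

\begin{thm}\label{thmA}
Let $\g$ be a symmetrizable Kac-Moody algebra and $\iota$ an adapted sequence. Then $\iota$ satisfies the strict positivity condition, and $(\iota,\lambda)$ is ample for every $\lambda\in P_+$. Moreover,
\[
\Xi_\iota[\lambda]\subset\M[\lambda]\subset{\rm conv}\,\Xi_\iota[\lambda],\qquad
C_\iota[\lambda]=\Sigma(\M[\lambda]),\qquad C_\iota=\Sigma(\M),
\]
where ${\rm conv}$ denotes the convex hull. For $x\in C_\iota$ we have $\varepsilon_k^*(x)=\max\{-\psi(x)\mid\psi\in\M_k[0]\cup\{0\}\}$.
\end{thm}

The equality $C_\iota=\Sigma(\M)$ is the conjecture of \cite{Ka3}.

\begin{ex}
In type ${\rm A}_3$ with $\iota=(\cdots,3,1,2,3,1,2)$, subtracting $\beta_{1,2}$ and then $\beta_{1,3}$ from $\lambda^{(1)}$ gives
\[
\M_1[\lambda]=\{\lambda_1+x_{1,2}-x_{1,1},\ \ \lambda_1+x_{1,3}-x_{2,2},\ \ \lambda_1-x_{2,3}\}.
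\]
This is the set ${\rm Tab}_{{\rm A},\iota,1}[\lambda]$ of \cite{KaN2}.
\end{ex}

\subsection{Ample sequences}

Let $\iota$ be arbitrary. Define $w_m\in W$ recursively, starting from the identity at $m=0$. If $s_{i_m}w_{m-1}$ is longer than $w_{m-1}$, put $w_m=s_{i_m}w_{m-1}$ and call $m$ \emph{active}. Otherwise put $w_m=w_{m-1}$.

\begin{defn}
Positions $l,m$ are \emph{linked} if $a_{i_l,i_m}\neq0$. A set $J$ of positions is an \emph{ideal} if it contains, with each $m$, all $l<m$ linked to $m$. It is \emph{alternating} if, whenever $m,m^+\in J$, every neighbour of $i_m$ occurs between $m$ and $m^+$. We call $\iota$ \emph{essentially adapted} if the active positions form an alternating ideal.
\end{defn}

\begin{thm}\label{thmB}
For a symmetrizable Kac-Moody algebra $\g$ and a sequence $\iota$, the following are equivalent:
\begin{enumerate}
\item[(a)] $(\iota,\lambda)$ is ample for every $\lambda\in P_+$;
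\item[(b)] $(\iota,\lambda)$ is ample for some regular $\lambda\in P_+$;
\item[(c)] $\iota$ is essentially adapted.
\end{enumerate}
If $A$ is indecomposable and not of finite type, they hold if and only if $\iota$ is adapted.
\end{thm}

In finite type, (c) says that after exchanging consecutive unlinked letters, $\iota$ begins with a reduced word of the longest element in which neighbours alternate. The remaining letters are arbitrary.

\subsection{Arbitrary sequences}

Fix $k\in I$. Let $V$ be the irreducible $\check\g$-module of highest weight $\check\Lambda_k$, and let $E_i,F_i$ be the Chevalley generators of $\check\g$. Put $\theta_m=w_m\check\Lambda_k$. For $\gamma\in\{\check\Lambda_k,s_k\check\Lambda_k\}$ we fix $v_\gamma\in V$ as follows: $v_{\check\Lambda_k}$ is a highest weight vector, and $v_{s_k\check\Lambda_k}=F_kv_{\check\Lambda_k}$.

\begin{defn}[cf.\ \cite{BZ,J}]
A \emph{trail from $\gamma$} is a sequence $(c_m)_{m\geq1}$ in $\Z_{\geq0}$ such that each vector $F_{i_m}^{c_m}\cdots F_{i_1}^{c_1}v_\gamma$ is nonzero and its weight $\gamma_m$ equals $\theta_m$ for $m\gg0$. With $\gamma_0=\gamma$, the \emph{function} of the trail is the linear form on $\Z^\infty$ given by
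\[
\sum_{m\geq1}\bigl(\lan\check h_{i_m},\gamma_{m-1}\ran-c_m\bigr)x_m .
\]
We denote by $\T_{\iota,k}$ the set of functions of trails from $s_k\check\Lambda_k$.
\end{defn}

\begin{thm}\label{thmC}
For every symmetrizable Kac-Moody algebra, every sequence $\iota$ and every $\lambda\in P_+$,
\begin{align}
\varepsilon_k^*(x)&=\max\{-\psi(x)\mid\psi\in\T_{\iota,k}\}\qquad(x\in C_\iota,\ k\in I),\label{C1}\\
C_\iota&=\{x\in\Z^\infty\mid x_m\geq0,\ \psi(x_{>m})\geq0\ \text{ for all }m\geq1,\ \psi\in\T_{\iota_{>m},i_m}\},\label{C2}\\
C_\iota[\lambda]&=\{x\in C_\iota\mid\lambda_k+\psi(x)\geq0\ \text{ for all }k\in I,\ \psi\in\T_{\iota,k}\}.\label{C3}
\end{align}
For each $N$, these conditions reduce to finitely many linear inequalities on the points supported in $\{1,\dots,N\}$.
\end{thm}

\begin{ex}
Let $n=3$, $a_{i,j}=-2$ for $i\neq j$, and $\iota=(\cdots,1,3,1,2,1)$. Then $\lambda^{(3)}=\lambda_3+2x_1+2x_2+2x_3-x_4$ and
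\[
\hS_1\hS_4\hS_1\lambda^{(3)}=-2\lambda_1+4x_2-2x_3 .
\]
So $(\iota,\lambda)$ is not ample when $\lambda_1>0$, but Theorem \ref{thmC} applies. For $k=3$, the trails with $\gamma_m=\theta_m$ for $m\geq5$ are given by $c_2=c_4=0$ and $c_1+c_3+c_5=2$. They yield the six inequalities
\[
\lambda_3+(2-c_1)x_1+(2+2c_1)x_2+(2-2c_1-c_3)x_3+(2c_1+2c_3-1)x_4-(c_1+c_3)x_5\geq0 .
\]
\end{ex}

\section{Actions of the operators $\hS_m$ and the dual moves}

\subsection{A criterion for the ample condition}

Fix $\iota$ and $\lambda$. If $u_m(x)>0$, we call $x\mapsto x+\e_m$ an \emph{adding move}. If $u_{m^+}(x)<0$, we call $x\mapsto x-\e_m$ a \emph{removing move}. A subset of $\Z^\infty$ is \emph{stable} if it is closed under all moves. An adding move at $m$ lowers $u_m$ by one, and a removing move at $m$ raises $u_{m^+}$ by one. So a move can be repeated until the relevant function vanishes. By (F1), each nontrivial action of $\tf_i$ on $C_\iota[\lambda]$ is an adding move.

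\begin{prop}\label{crit}
The following are equivalent:
\begin{enumerate}
\item[(i)] $(\iota,\lambda)$ is ample;
\item[(ii)] $C_\iota[\lambda]$ is stable;
\item[(iii)] there is a stable set $D\ni\mathbf 0$ on which all $x_m$ and all $\lambda^{(i)}$ are nonnegative.
\end{enumerate}
\end{prop}

\begin{proof}
(i)$\Rightarrow$(ii). This is the computation made in \cite{NZ,N99} for the Kashiwara operators. Let $x\in C_\iota[\lambda]=\Sigma(\Xi_\iota[\lambda])$ and $\psi\in\Xi_\iota[\lambda]$. Suppose that $u_m(x)>0$. If $\psi_m\geq0$, then clearly $\psi(x+\e_m)\geq0$. If $\psi_m<0$, then
\[
\psi(x+\e_m)=\psi(x)+\psi_m\geq\psi(x)+\psi_mu_m(x)=(\hS_m\psi)(x)\geq0.
\]
Similarly, suppose that $u_{m^+}(x)<0$. Then $\psi(x-\e_m)\geq\psi(x)$ if $\psi_m\leq0$, and $\psi(x-\e_m)\geq(\hS_m\psi)(x)$ if $\psi_m>0$.

(ii)$\Rightarrow$(iii). Take $D=C_\iota[\lambda]$. Its points are reached from $\mathbf 0$ by adding moves. Such a move lowers $\lambda^{(i)}$ only if it is made at $\iota^{(i)}$. In that case $\lambda^{(i)}$ was positive and drops by one.

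(iii)$\Rightarrow$(i). It suffices to show that if $\psi\geq0$ on $D$, then $\hS_m\psi\geq0$ on $D$. Let $x\in D$. Put $c=u_{m^+}(x)$ if $\psi_m>0$, and $c=u_m(x)$ if $\psi_m\leq0$. Then $(\hS_m\psi)(x)=\psi(x)+c\psi_m$. This is nonnegative if $c\psi_m\geq0$. If $c\psi_m<0$, then $x+c\e_m$ is obtained from $x$ by $|c|$ moves, and $(\hS_m\psi)(x)=\psi(x+c\e_m)\geq0$.
\end{proof}

\subsection{Moves for adapted sequences}

\begin{prop}\label{adample}
If $\iota$ is adapted, then $(\iota,\lambda)$ is ample for every $\lambda\in P_+$.
\end{prop}

\begin{proof}
Choose positive integers $d_i$ with $d_ia_{i,j}=d_ja_{j,i}$. Take a graph, with multiple edges allowed, which has $d_i$ vertices of colour $i$, and in which each vertex of colour $i$ meets exactly $|a_{i,j}|$ edges leading to colour $j$, for $j\neq i$. No edge joins vertices of the same colour. Such a graph is obtained by matching $d_i|a_{i,j}|$ half-edges with $d_j|a_{j,i}|$ half-edges.

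A \emph{node} is a pair $(m,\omega)$, where $\omega$ is a vertex of colour $i_m$. Consider a node $(m,\omega)$ and an edge joining $\omega$ to $\omega'$. Since $\iota$ is adapted, there is at most one position $l$ with $m^-<l<m$ of the colour of $\omega'$, and there is exactly one if $m^->0$. When $l$ exists, we draw an arrow $(m,\omega)\to(l,\omega')$. If $m^->0$, adaptedness also shows that the same edge gives an arrow $(l,\omega')\to(m^-,\omega)$, and that each arrow ending at $(m^-,\omega)$ arises exactly once in this way.

For $x\in\Z^\infty$ with nonnegative entries, consider the following data: a $\Q$-vector space $V_{m,\omega}$ of dimension $x_m$ at each node, a linear map for each arrow, and a map $V_{m,\omega}\to\Q^{\lambda_{i_m}}$ whenever $m^-=0$. Let $N_{m,\omega}$ be the direct sum of the targets of all the maps leaving $V_{m,\omega}$, one summand for each map. The data give a sequence
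\[
V_{m,\omega}\xrightarrow{\ \mu_{m,\omega}\ }N_{m,\omega}\xrightarrow{\ \pi_{m,\omega}\ }V_{m^-,\omega}\qquad(V_{0,\omega}:=0).
\]
Here $\mu_{m,\omega}$ collects all maps leaving $V_{m,\omega}$, and $\pi_{m,\omega}$ is the sum of all maps entering $V_{m^-,\omega}$. By (\ref{u}),
\begin{equation}\label{dim}
\dim N_{m,\omega}=u_m(x)+x_m+x_{m^-}.
\end{equation}
Let $D$ be the set of $x$ for which there are data with all $\mu_{m,\omega}$ injective and all $\pi_{m,\omega}\mu_{m,\omega}=0$. Clearly $\mathbf 0\in D$. When $m^-=0$, injectivity and (\ref{dim}) give $u_m(x)\geq0$, so $\lambda^{(i)}\geq0$ on $D$. By Proposition \ref{crit} it remains to show that $D$ is stable. Take $x\in D$ with such data.

Suppose that $u_m(x)>0$. By (\ref{dim}), $\dim\ker\pi_{m,\omega}\geq u_m(x)+x_m>x_m$. Identify $V_{m,\omega}$ with its image in $\ker\pi_{m,\omega}$, and enlarge it to a subspace of $\ker\pi_{m,\omega}$ of dimension $x_m+1$. The new outgoing maps are the components of the inclusion into $N_{m,\omega}$. They extend the old ones. The incoming maps are the old ones followed by the inclusion into the enlarged space. Composites through $V_{m,\omega}$ are unchanged, so all conditions persist. Doing this for every $\omega$ of colour $i_m$ gives $x+\e_m\in D$.

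Suppose that $u_{m^+}(x)<0$. As $\pi_{m^+,\omega}$ vanishes on the image of the injective map $\mu_{m^+,\omega}$, (\ref{dim}) gives
\[
{\rm rank}\,\pi_{m^+,\omega}\leq u_{m^+}(x)+x_m<x_m .
\]
Hence some hyperplane of $V_{m,\omega}$ contains the images of all incoming maps. Replace $V_{m,\omega}$ by this hyperplane and restrict the outgoing maps. Again all conditions persist. Doing this for every $\omega$ of colour $i_m$ gives $x-\e_m\in D$.
\end{proof}

\section{Proof of Theorem \ref{thmC}}

Fix $k\in I$. If $m$ is active, then $\lan\check h_{i_m},\theta_{m-1}\ran\geq0$ and $\theta_m=s_{i_m}\theta_{m-1}$. If not, then $\lan\check h_{i_m},\theta_{m-1}\ran\leq0$ and $\theta_m=\theta_{m-1}$. The weight spaces $V_{\theta_m}$ are one-dimensional. So if $F_{i_N}^{c_N}\cdots F_{i_1}^{c_1}v_\gamma$ is a nonzero vector of weight $\theta_N$, then $(c_1,\dots,c_N)$ extends uniquely to a trail with $\gamma_m=\theta_m$ for all $m\geq N$. In particular, trails from both values of $\gamma$ exist, because $\theta_0=\check\Lambda_k$ and $\theta_{\iota^{(k)}}=s_k\check\Lambda_k$.

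Since $V$ is integrable, there are only finitely many possibilities for $(c_1,\dots,c_N)$. These entries determine the first $N$ coefficients of the function of a trail. This proves the last assertion of the theorem. It also allows us to define, for $x\in\Z^\infty$, the minima $T(x)$ and $T^0(x)$ of the values at $x$ of the functions of all trails from $s_k\check\Lambda_k$ and from $\check\Lambda_k$ respectively.

\begin{prop}\label{key}
For $x\in C_\iota$ and $j\in I$, we have $T^0(\tf_jx)=T^0(x)$ and
\[
T(\tf_jx)=\begin{cases}T(x)&\text{if }j\neq k,\\ \min\bigl(T(x),\ T^0(x)+\varphi_k(x)-1\bigr)&\text{if }j=k.\end{cases}
\]
\end{prop}

\begin{proof}
Write $x'=\tf_jx=x+\e_{m_0}$. Choose $N$ with $i_N=j$, beyond the support of $x'$. Take it so large that the minima defining $T$ and $T^0$ at $x$ and $x'$ are attained by trails with $\gamma_m=\theta_m$ for all $m\geq N$. We work over the field $K=\Q(z,t_1,\dots,t_N)$ of rational functions.

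\smallskip\noindent\emph{Step 1: generating functions.}
On $V\otimes K$ put
\[
g_i(t)=\exp(t^{-1}F_i)\,t^{\check h_i},\qquad G(\mathbf t)=g_{i_N}(t_N)\cdots g_{i_1}(t_1).
\]
Fix a basis vector of $V_{\theta_N}$. Let $\Delta(\mathbf t)$ and $\Delta^0(\mathbf t)$ be its coefficients in $G(\mathbf t)v_{s_k\check\Lambda_k}$ and $G(\mathbf t)v_{\check\Lambda_k}$. On expanding the exponentials, each trail with $\gamma_m=\theta_m$ for $m\geq N$ contributes a nonzero multiple of $\prod_m t_m^{\psi_m}$, where $\psi$ is its function. There are no other terms. The $\psi_m$ determine the $c_m$ recursively, so nothing cancels. Thus $T(x)$ is the least degree of a monomial of $\Delta$ for the grading $\deg t_m=x_m$. The same holds for $T^0$ and $\Delta^0$, and with $x'$ in place of $x$.

\smallskip\noindent\emph{Step 2: an identity.}
For $i\neq j$ we have $g_i(t)\exp(zE_j)=\exp(zt^{a_{j,i}}E_j)\,g_i(t)$. The operator $g_j(t)$ is the action of $\left(\begin{smallmatrix}t&0\\1&t^{-1}\end{smallmatrix}\right)\in SL_2(K)$, and multiplying matrices gives
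\[
g_j(t)\exp(zE_j)=\exp(ztt'E_j)\,g_j(t'),\qquad t'=\frac{t}{1+zt}.
\]
Put $z_0=z$ and define recursively
\begin{equation}\label{fwd}
\begin{array}{lll}
t'_m=t_m,&\quad z_m=z_{m-1}t_m^{a_{j,i_m}}&\quad\text{if }i_m\neq j,\\[1mm]
t'_m=t_m/(1+z_{m-1}t_m),&\quad z_m=z_{m-1}t_mt'_m&\quad\text{if }i_m=j.
\end{array}
\end{equation}
Then $G(\mathbf t)\exp(zE_j)=\exp(z_NE_j)\,G(\mathbf t')$.

Since $i_N=j$, the root $w_N^{-1}\check\alpha_j$ is negative, so $\theta_N-c\check\alpha_j$ is not a weight of $V$ for $c>0$. Therefore $\exp(z_NE_j)$ does not change the $\theta_N$-component of any vector. On the other side, $E_jv_{\check\Lambda_k}=0$ and $E_jv_{s_k\check\Lambda_k}=\delta_{j,k}v_{\check\Lambda_k}$. We obtain
\begin{equation}\label{ident}
\Delta^0(\mathbf t')=\Delta^0(\mathbf t),\qquad \Delta(\mathbf t')=\Delta(\mathbf t)+\delta_{j,k}\,z\,\Delta^0(\mathbf t).
\end{equation}

\smallskip\noindent\emph{Step 3: valuations.}
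Grade the Laurent polynomials by $\deg t_m=x_m$ and $\deg z=\varphi_j(x)-1$. For a nonzero Laurent polynomial $f$, let $\nu(f)$ be the least degree of its monomials and $\ini(f)$ its part of that degree. Extend $\nu$ to a valuation on $K$, and extend $\ini$ multiplicatively to $K^\times$.

Put $R_m=\prod_{l\leq m}t_l^{a_{j,i_l}}$ and $Q_m=R_m/z_m$. It follows from (\ref{fwd}) that
\[
Q_m=z^{-1}+\sum_{l\leq m,\ i_l=j}t_lR_{l-1},\qquad t'_m=t_m\,Q_{m-1}/Q_m .
\]
For $i_l=j$, the monomial $t_lR_{l-1}$ has degree $-U_l(x)$, computed with $\lambda=0$. By (F1), this degree is at least $-\varphi_j(x)$, with equality for the first time at $l=m_0$. So $\nu(Q_m)=1-\varphi_j(x)$ for $m<m_0$, and $\nu(Q_m)=-\varphi_j(x)$ for $m\geq m_0$. Hence $\nu(t'_m)=x'_m$ for all $m$.

We claim that $\ini(t'_1),\dots,\ini(t'_N)$ are algebraically independent. The recursion (\ref{fwd}) can be run backwards:
\[
\begin{array}{lll}
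t_m=t'_m,&\quad z_{m-1}=z_mt_m^{-a_{j,i_m}}&\quad\text{if }i_m\neq j,\\[1mm]
t_m=t'_m+z_m,&\quad z_{m-1}=z_m/(t_mt'_m)&\quad\text{if }i_m=j.
\end{array}
\]
All $t'_m$ and $z_m$ are quotients of polynomials with positive coefficients. Therefore $\ini(t'_m+z_m)$ is one of $\ini(t'_m)$, $\ini(z_m)$ and their sum. By descending induction on $m$, the field generated by $\ini(t'_1),\dots,\ini(t'_N),\ini(z_N)$ contains all $\ini(t_m)=t_m$ and $\ini(z_0)=z$. So these $N+1$ elements generate $K$, and the claim follows.

By the claim, the terms of least valuation cannot cancel when $\mathbf t'$ is substituted in a nonzero Laurent polynomial over $\Q$. Thus $\nu(\Delta(\mathbf t'))=T(x')$ and $\nu(\Delta^0(\mathbf t'))=T^0(x')$. Finally, $\Delta(\mathbf t)$ and $z\Delta^0(\mathbf t)$ have no monomial in common. Applying $\nu$ to (\ref{ident}) proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
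We have $T(\mathbf 0)=T^0(\mathbf 0)=0$, and $C_\iota$ is generated from $\mathbf 0$ by the $\tf_j$. By Proposition \ref{key}, $T^0=0$ on $C_\iota$, and $-T$ satisfies the recursion (\ref{rec}). Hence $-T=\varepsilon_k^*$ on $C_\iota$, which is (\ref{C1}). Now (\ref{C3}) follows from (F3). For (\ref{C2}), note that $x_{>m}=\mathbf 0$ for large $m$. Apply (\ref{tail}) and (\ref{C1}) to the sequences $\iota_{>m}$, by descending induction on $m$.
\end{proof}

We record a consequence for later use.

\begin{lem}\label{inact}
If $m$ is not active, then $x_m=0$ on $C_\iota$.
\end{lem}

\begin{proof}
Let $x\in C_\iota$. The function of the trail with $\gamma_l=\theta_l$ for all $l\geq0$ is
\[
\sum_{l\text{ not active}}\lan\check h_{i_l},w_{l-1}\check\Lambda_k\ran\,x_l .
\]
Its value at $x$ is at least $T^0(x)=0$, and each term is at most $0$. So every term vanishes. As $w_{m-1}^{-1}\check h_{i_m}$ is a negative coroot, the coefficient of $x_m$ is nonzero for some $k$.
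\end{proof}

\section{Proof of Theorems \ref{thmA}, \ref{thmB}}

\subsection{Proof of Theorem \ref{thmA}}

Ampleness is Proposition \ref{adample}. The sequence $\iota$ is also adapted for $\check\g$. Let $\check C_k$ be the polyhedral realization of $B(\check\Lambda_k)$ for $\check\g$ and $\iota$, and let $\check u_m$ be the corresponding functions (\ref{u}). By Propositions \ref{adample} and \ref{crit}, $\check C_k$ is stable, and each $v\in\check C_k$ satisfies $v_m\geq0$ and $\check u_{1,i}(v)\geq0$.

For $v\in\Z^\infty$ and $s\geq0$, put
\[
\psi^{s,v}=x_{s,k}-\sum_{t\geq1,\,i}v_{t,i}\,\beta_{s+t-1,i}.
\]
By (\ref{beta}) and $p_{i,j}+p_{j,i}=1$, the coefficient of $x_{s+t-1,i}$ in $\psi^{s,v}$, for $t\geq1$, is
\begin{equation}\label{coef}
\delta_{t,1}\delta_{i,k}-v_{t,i}-v_{t-1,i}-\sum_{j:\,a_{j,i}<0}a_{j,i}\,v_{t-1+p_{j,i},j}=\check u_{t,i}(v),
\end{equation}
where $v_{0,j}=0$. No $x_{r,i}$ with $r<s$ occurs. The partial sums of these coefficients are the $\check U_{t,i}(v)$. So the rule for $\tf_i$ on monomials is the rule (F1) for $v$, and
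\[
\M_{s,k}=\{\psi^{s,v}\mid v\in\check C_k\}.
\]
The elements of $\M_k[\lambda]$ correspond to those $v\in\check C_k$ with $v_{1,i}=\delta_{i,k}$ for all $i$. Such an element is obtained from $\psi^{0,v}$ by deleting the variables $x_{0,j}$ and adding $\lambda_k$. Note also that every nonzero $v\in\check C_k$ is reached from $\tf_k\mathbf 0=\e_{1,k}$ by adding moves. In particular it has $v_{1,k}\geq1$.

\smallskip\noindent\emph{The inclusion $\Xi_\iota[\lambda]\subset\M[\lambda]$.}
All $x_l$ and $\lambda^{(k)}$ lie in $\M[\lambda]$. We show that $\M[\lambda]$ is closed under each $\hS_{r,i}$. Let $\psi$ be an element of $\M_{s,k}$ with $s\geq1$, or of $\M_k[\lambda]$, in which case we put $s=0$. Let $v\in\check C_k$ correspond to $\psi$. We may assume that $c=\psi_{r,i}\neq0$. By (\ref{coef}), $c=\check u_{t,i}(v)$ with $t=r-s+1$.
\begin{itemize}
\item If $c>0$, then $\hS_{r,i}\psi=\psi-c\beta_{r,i}$ corresponds to $v+c\e_{t,i}$. This point lies in $\check C_k$ by stability.
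\item If $c<0$ and $r\geq2$, then $t\geq2$ because $\check u_{1,i}(v)\geq0$. Here $\hS_{r,i}\psi=\psi-c\beta_{r-1,i}$ corresponds to $v+c\e_{t-1,i}$, which again lies in $\check C_k$.
\item If $c<0$ and $r=1$, then $t\geq2$ forces $s=0$ and $t=2$. By stability, $v+c\e_{1,i}\in\check C_k$. Its entries are nonnegative, so $i=k$ and $c=-1$. Its $(1,k)$-entry then vanishes, so it is $\mathbf 0$. Thus $\psi=\lambda^{(k)}$ and $\hS_{1,k}\psi=0$.
\end{itemize}
When $s=0$, the first two cases do not change the entries $v_{1,j}$, so the result stays in $\M_k[\lambda]$. This proves the inclusion.

The same three cases show that a negative coefficient at a position $m$ with $m^-=0$ occurs only for $\psi=\lambda^{(k)}$. Hence $\Xi_\iota\subset\M$ and $\Xi_\iota^{(k)}\subset\M_k[0]$, and the strict positivity condition holds.

\smallskip\noindent\emph{The inclusion $\M[\lambda]\subset{\rm conv}\,\Xi_\iota[\lambda]$.}
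We have $0=\hS_{1,k}\lambda^{(k)}\in\Xi_\iota[\lambda]$. Every other element of $\M[\lambda]$ is reached from some $x_{s,k}$ or $\lambda^{(k)}$ by steps $\psi\mapsto\psi-\beta_m$ with $\psi_m\geq1$. It suffices to show that such a step preserves the convex hull. Write $\psi=\sum_b r_b\psi^b$ as a convex combination of elements of $\Xi_\iota[\lambda]$, and apply $\hS_m$ to those $\psi^b$ with $\psi^b_m>0$. This gives the point $\psi-c\beta_m$ of the convex hull, where
\[
c=\sum_br_b\max(\psi^b_m,0)\geq\psi_m\geq1 .
\]
The function $\psi-\beta_m$ lies on the segment between $\psi$ and this point.

\smallskip
The two inclusions and Theorem \ref{known} give $C_\iota[\lambda]=\Sigma(\M[\lambda])$. By (F3), $C_\iota=\bigcup_\lambda C_\iota[\lambda]\subset\Sigma(\M)$. Conversely, $\Sigma(\M)\subset\Sigma(\Xi_\iota)=C_\iota$ by the positivity condition.

Finally, let $x\in C_\iota$ and take $\lambda_j=\varepsilon_j^*(x)$ for $j\neq k$. For such $j$ the set $\M_j[\lambda]$ depends only on $\lambda_j$, and $x$ satisfies its inequalities by (F3). So for $\lambda_k\geq0$, we have $\varepsilon_k^*(x)\leq\lambda_k$ if and only if $\lambda_k+\psi(x)\geq0$ for all $\psi\in\M_k[0]$. This is the asserted formula for $\varepsilon_k^*$. \qed

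\subsection{Comparison with a periodic sequence}

Given $\iota$, let $\iota'$ be the sequence of period $n$ which repeats the colours in the order of their first occurrences in $\iota$. It is adapted. We identify the positions of $\iota$ and $\iota'$ through the labels $(s,i)$.

\begin{lem}\label{comp}
Let $J$ be an alternating ideal for $\iota$. At points supported in $J$, the functions $U_m$ and $u_m$, the moves and the operators $\tf_i$ are the same for $\iota$ and $\iota'$. Consequently, $C_\iota[\lambda]$ and $C_{\iota'}[\lambda]$ have the same points supported in $J$.
\end{lem}

\begin{proof}
Let $m\in J$ have colour $j$, and let $i$ be a neighbour of $j$. The positions of colours $i,j$ in $\iota$ up to $m$ lie in $J$, so they alternate. They begin with the same colour as in $\iota'$. Thus the earlier positions linked to $m$ are the same for $\iota$ and $\iota'$, and $J$ is an ideal for $\iota'$ too. If $m\notin J$, then all elements of $J$ linked to $m$ precede $m$ in both sequences. In either case the two functions $U_m$ agree at points supported in $J$. These functions determine the $u_m$, the moves and the $\tf_i$. The last assertion follows because no $\tf_i$ lowers a coordinate.
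\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

The implication (a)$\Rightarrow$(b) is trivial. Assume (c), and let $J$ be the set of active positions. By Lemma \ref{inact}, $C_\iota[\lambda]$ is supported in $J$. By Lemma \ref{comp}, the operators $\tf_i$ for $\iota'$ generate the same set, so $C_\iota[\lambda]=C_{\iota'}[\lambda]$. The moves on this set are also the same. Propositions \ref{adample} and \ref{crit} now give (a).

It remains to prove (b)$\Rightarrow$(c). Let $\lambda$ be regular with $(\iota,\lambda)$ ample. Replacing $\lambda$ by a positive multiple only multiplies the constant terms in $\Xi_\iota[\lambda]$. So $C_\iota[r\lambda]$ is stable for every integer $r\geq1$.

Since $\lambda$ is regular, $\lan h_{i_m},w_{m-1}\lambda\ran$ is positive if $m$ is active and negative otherwise. Define $x^{[N]}$ by $x^{[N]}_m=\lan h_{i_m},w_{m-1}\lambda\ran$ for active $m\leq N$, and $x^{[N]}_m=0$ for all other $m$. It has weight $w_N\lambda$, and
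\begin{equation}\label{ext}
U_m(x^{[N]})\ \begin{cases}=0&\text{if }m\leq N\text{ is active},\\ <0&\text{if }m\leq N\text{ is not active},\\ =\lan h_{i_m},w_N\lambda\ran&\text{if }m>N.\end{cases}
\end{equation}
If $N+1$ is active, then (F1) and (\ref{ext}) give $x^{[N+1]}=\tf_{i_{N+1}}^{\,c}x^{[N]}$ with $c=\lan h_{i_{N+1}},w_N\lambda\ran$. Hence $x^{[N]}\in C_\iota[\lambda]$ for all $N$.

\smallskip\noindent\emph{Step 1: if $m$ is active and $m^->0$, then $m^-$ is active.}
Otherwise $u_m(x^{[m]})>0$ by (\ref{ext}), so $x^{[m]}+\e_m\in C_\iota[\lambda]$. This element has weight $w_m(\lambda-w_m^{-1}\alpha_{i_m})$. That is impossible, because $w_m^{-1}\alpha_{i_m}$ is a negative root.

\smallskip\noindent\emph{Step 2: the active positions form an ideal.}
By Step 1, we only have to exclude that $l<m$, the colours $i_l$ and $i_m$ are neighbours, $m$ is active and $l$ is not. Let $q$ be the first position of colour $i_l$ after $m$. Then $l\leq q^-<m<q$. By Step 1, neither $q^-$ nor $q$ is active. Therefore
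\[
u_q(x^{[m]})\geq|a_{i_l,i_m}|\,x^{[m]}_m>0 .
\]
So $x^{[m]}+\e_q\in C_\iota[\lambda]$, contrary to Lemma \ref{inact}.

\smallskip\noindent\emph{Step 3: this ideal is alternating.}
Suppose not. Then there are active positions $l,l^+$ of some colour $j$, and a neighbour $i$ of $j$ which does not occur between them. Choose $l^+$ minimal. Let $q$ be the first position of colour $i$ after $l$, so that
\[
0\leq q^-<l<l^+<q .
\]
By minimality, the set $J$ of active positions less than $l^+$ is an alternating ideal.

The point $x^{[l^+-1]}$ is supported in $J$, and $u_{l^+}(x^{[l^+-1]})>0$ by (\ref{ext}). By Lemma \ref{comp} and the stability of $C_{\iota'}[\lambda]$, the point $y=x^{[l^+-1]}+\e_{l^+}$ lies in $C_{\iota'}[\lambda]\subset C_{\iota'}$. Shift it by one period: put $\bar y_m=y_{m^+}$. Since $\iota'_{>n}=\iota'$, (\ref{tail}) gives $\bar y\in C_{\iota'}$. The point $\bar y$ is supported in $J$ and satisfies $\bar y_l=1$. If $q^->0$, it also satisfies $\bar y_{q^-}=y_q=0$. By (F3), $\bar y\in C_{\iota'}[r\lambda]$ for large $r$. Hence $\bar y\in C_\iota[r\lambda]$ by Lemma \ref{comp}.

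We now make moves inside the stable set $C_\iota[r\lambda]$. If $m$ is the last position in the support of a point $x$, then $u_{m^+}(x)=-x_m<0$, so a removing move at $m$ is allowed. In this way we delete all entries of $\bar y$ after $l$. At the resulting point $u_q\geq|a_{i,j}|>0$, because its entries at $q^-$ and $q$ vanish. Make adding moves at $q$ until $u_q=0$. Since $q>l^+$, we have $u_{l^+}=-1$, so we may make a removing move at $l$. After it,
\[
u_q=a_{i,j}<0 .
\]
If $q^-=0$, this contradicts the inequality $(r\lambda)^{(i)}\geq0$ on $C_\iota[r\lambda]$. If $q^->0$, a removing move at $q^-$ produces the entry $-1$, which is also impossible. This proves (c).

\smallskip
Finally, let $A$ be indecomposable and not of finite type. An adapted sequence satisfies (a) by Proposition \ref{adample}. Conversely, assume (c). If only finitely many positions were active, then for large $N$ every $s_i$ would shorten $w_N$, and $W$ would be finite. So some colour has infinitely many active positions. Since the active positions form an ideal, all positions of this colour and of its neighbours are active. As the Dynkin diagram is connected, all positions are active. The set of all positions is therefore alternating, which means that $\iota$ is adapted. \qed

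\end{document}
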